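\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Cost}{\mathcal{C}_1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newenvironment{Proof}{\noindent{\bf Proof: }}{\hspace*{\fill}$\Box$\vskip1em}

\title{Global Identification of Bases via $\ell_1$-Minimisation\\
from an Optimal Number of Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a basis $\Phi_0$ of $\R^K$ is recovered from $N$ signals with Bernoulli-Gaussian coefficients of density $p$ by minimising the $\ell_1$-norm of the coefficients over all dictionaries with $K$ unit atoms. Gribonval and Schnass proved that an incoherent basis is a local minimum when $N$ is of order $K\log K$. First, we show that $N\asymp K/(1-p)^2+(\log K)/p$ samples are necessary and sufficient, for all $0<p<1$ and up to any fixed fraction of the exact coherence threshold. Second, we prove that with the same number of samples $\Phi_0$ is the unique global minimum, provided that its coherence times its condition number is at most a constant times $1-p$, or that the coefficients are sparse enough. Finally, we show that the condition number cannot be omitted, and that spurious local minima exist even for orthonormal bases. This settles in the negative a conjecture of Gribonval and Schnass and a question of Wu and Yu.
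\end{abstract}

\begin{IEEEkeywords}
$\ell_1$-minimisation, dictionary learning, global identifiability, sample complexity, nonconvex optimisation, random matrices.
\end{IEEEkeywords}

\section{Introduction}

A sparse representation is only as good as the dictionary in which it is computed, and for many kinds of data this dictionary has to be learned from examples. A standard principle is to choose the unit-norm atoms for which the coefficients of the training signals have the smallest $\ell_1$-norm \cite{ZP}. If the signals were generated as $Y=\Phi_0X_0$ with $X_0$ sparse, one would like this principle to return $\Phi_0$.

The first guarantee is due to Gribonval and Schnass \cite{GS}. They considered a basis $\Phi_0$ of $\R^K$ and Bernoulli-Gaussian coefficients of density $p<4/5$. They showed that $\Phi_0$ is a \emph{local} minimum if a coherence parameter $\mu_2$ is below $1-p$ and the number $N$ of signals is of order $K\log(K/p)/p$. On the evidence of experiments in the plane they conjectured that there is no other local minimum, up to the order and signs of the atoms. Wu and Yu \cite{WY} found the exact threshold for local optimality, again with $O(K\log K)$ samples for fixed $p$, and asked whether it is also the threshold for global optimality. Wang, Wu and Yu \cite{WWY} proved that $\Phi_0$ is the only \emph{sharp} local minimum. They also showed that it need not be a global minimum for a different coefficient distribution, and observed numerically a sample size linear in $K$. Local results for overcomplete dictionaries and noisy signals can be found in \cite{GWW,GJB}.

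Global guarantees are known for other methods. These include sequences of linear programs \cite{SWW,Ad,BN}, optimisation over the sphere \cite{SQW}, and the volume criterion of Hu and Huang \cite{HH}. For the original criterion and a general basis, we know of no earlier result that identifies the global minimum.

\noindent{\bf Main results.}
After describing the setting in Section~\ref{sec:setting}, we give deterministic conditions for global optimality in Section~\ref{sec:minima} and interpret them in Section~\ref{sec:geo}. In Section~\ref{sec:prob} we prove that, for every $0<p<1$,
\begin{equation}\label{eq:rate}
N\ \ge\ C\Big(\frac{K}{(1-p)^2}+\frac{\log K}{p}\Big)
\end{equation}
samples give local identifiability up to any fixed fraction of the threshold of \cite{WY}, and that no basis is reliably identified from fewer, up to the value of $C$. Compared with \cite{GS}, this replaces $K\log K$ by $K$ for fixed $p$, and $K^2\log K$ by $K\log K$ for $p\asymp 1/K$.

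With the same number of samples, $\Phi_0$ is the unique \emph{global} minimum as soon as
\[
\mu_2\cdot\operatorname{cond}(\Phi_0)\le c\,(1-p)
\qquad\text{or}\qquad
\mu_\infty<1-4p\,\|\Phi_0\|^2 ,
\]
the latter with a fixed margin. Here $\mu_\infty$ is the usual mutual coherence. Both conditions are sharp up to constants. In particular, for every $p$ there are bases with arbitrarily small $\mu_2$ that are local but not global minima. Moreover, in high dimension the criterion has spurious local minima even when $\Phi_0$ is orthonormal, so no incoherence assumption can rescue the conjecture of \cite{GS}.

\section{Setting}\label{sec:setting}

\subsection{The Identification Problem}
Let $K\ge2$, and let $\mathcal D$ be the set of $K\times K$ matrices whose columns, the atoms, have unit Euclidean norm. Given a $K\times N$ matrix $Y$, we minimise over $\Phi\in\mathcal D$ the cost
\[
\Cost(\Phi|Y):=\min\{\|X\|_1:\ \Phi X=Y\},
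\]
where $\|X\|_1$ is the sum of the moduli of the entries and $\min\emptyset=\infty$. Throughout, $Y=\Phi_0X_0$ and $\Phi_0=(\varphi_1\ldots\varphi_K)\in\mathcal D$ is a basis. We write $\Phi\sim\Phi_0$ if the two agree up to the order and signs of the atoms. We call $\Phi_0$ \emph{locally identifiable} if it is a strict local minimum of the cost, and \emph{globally identifiable} if the global minima are exactly the $\Phi\sim\Phi_0$.

\subsection{Coherence and Conditioning}
Let $G:=\Phi_0^\top\Phi_0$, and let $m_k$ be the $k$-th column of $M:=G-I$. With $\|\cdot\|$ the operator norm, we put
\[
\mu_q:=\max_k\|m_k\|_q,\qquad
\chi:=\|\Phi_0\|\cdot\min\{\|\Phi_0\|,\|\Phi_0^{-1}\|\}.
\]
Thus $1\le\chi\le\operatorname{cond}(\Phi_0)$, and $\chi$ can stay bounded even when $\Phi_0$ is almost singular. The letters $c$ and $C$ denote positive absolute constants, whose values may change from line to line.

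\section{Local and Global Minima}\label{sec:minima}

The results of this section hold for any coefficient matrix. Their proofs are in Appendix~\ref{app:det}.

\subsection{Basic Notations}
Rows of matrices carry superscripts and are treated as column vectors. We write $a_{-k}$ for the vector $a$ with its $k$-th entry set to zero, and $\sigma(a):=\min_k\|a_{-k}\|_2$ for the distance from $a$ to the coordinate axes.

Let $d_k$ be the $\ell_1$-norm of the $k$-th row of $X_0$. If $d_k=0$, then $\varphi_k$ can be moved at no cost and $\Phi_0$ is not identifiable. We therefore assume that $D:=\diag(d_k)$ is invertible, and define
\[
h(a):=\|X_0^\top D^{-1}a\|_1,\qquad\text{so that } h(e_k)=1 .
\]
To a basis $\Phi\in\mathcal D$ we associate $A:=\Phi^{-1}\Phi_0D$. Then
\begin{equation}\label{eq:cost}
\Phi A=\Phi_0D,\qquad \Cost(\Phi|Y)=\sum_kh(a^k),\qquad \Cost(\Phi_0|Y)=\tr D .
\end{equation}
Note that $\Phi\sim\Phi_0$ if and only if $\sigma(a^k)=0$ for all $k$.

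\subsection{Local Minima}
Let $h'(e_k;z)$ be the one-sided derivative of $h$ at $e_k$ in the direction $z$. The following lemma restates the necessary condition and the sufficient condition of \cite{GS}.

\begin{lemma}\label{le:local}
If $h'(e_k;z)>\ip{m_k}{z}$ for all $k$ and all $z\ne0$ with $z_k=0$, then $\Phi_0$ is locally identifiable. If $h'(e_k;z)<\ip{m_k}{z}$ for one such pair $(k,z)$, then $\Phi_0$ is not a local minimum.
\end{lemma}

\subsection{Two Sufficient Conditions for a Global Minimum}
Our first condition is a dual certificate, of the kind used for convex relaxations of matrix factorisation \cite{BMP}.

\begin{Theorem}\label{th:convex}
If $h(a)>\|\Phi_0a\|_2$ whenever $\sigma(a)>0$, then $\Phi_0$ is globally identifiable.
\end{Theorem}

The second condition separates the assumptions on $X_0$ from those on $\Phi_0$. It is the main deterministic result of this article.

\begin{Theorem}\label{th:nonconvex}
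There is an absolute constant $c_0>0$ with the following property. Assume that $\max_kd_k\le2\min_kd_k$ and that, for some $0<\kappa\le1$,
\[
h(a)\ge\|a\|_2+\kappa\,\sigma(a)\quad\text{for all }a\in\R^K,
\qquad\qquad \mu_2\,\chi\le c_0\,\kappa .
\]
Then $\Phi_0$ is globally identifiable, and every basis $\Phi\in\mathcal D$ satisfies
\[
\Cost(\Phi|Y)-\Cost(\Phi_0|Y)\ge\frac\kappa2\sum_k\sigma(a^k).
\]
\end{Theorem}

\section{Geometric Interpretation}\label{sec:geo}

The function $h$ is the support function of the polytope $\mathcal P:=D^{-1}X_0[-1,1]^N$. Since $h$ is convex and homogeneous, we have $h(a)\ge h'(e_k;a)=a_k+h'(e_k;a_{-k})$. By Lemma~\ref{le:local}, if $\Phi_0$ is a local minimum then
\begin{equation}\label{eq:nec}
h(a)\ge\|Ga\|_\infty\quad\text{for all }a .
\end{equation}
In other words, $\mathcal P$ must contain the $K$ points $Ge_k$. These points lie on the ellipsoid $\{\Phi_0^\top v:\|v\|_2\le1\}$, and Theorem~\ref{th:convex} asks $\mathcal P$ to contain the whole ellipsoid. For orthonormal $\Phi_0$ this is the ``sufficiently scattered'' condition of \cite{HH}.

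In the random model below, $\mathcal P$ has Euclidean radius at most about $p^{-1/2}$ when $N$ is large. Theorem~\ref{th:convex} is therefore of no use once $p\|\Phi_0\|^2>1$. Theorem~\ref{th:nonconvex} has no such limitation, because its proof uses that a competing dictionary has only $K$ atoms. An atom can be turned towards a long axis of the ellipsoid only if other atoms take over its work.

\section{Probabilistic Analysis}\label{sec:prob}

\subsection{The Bernoulli-Gaussian Model}
From now on the entries $x_{kn}$ of $X_0$ are independent. Each is zero with probability $1-p$ and standard Gaussian with probability $p$, where $0<p<1$. Let $S\subset\{1,\dots,K\}$ contain each index independently with probability $p$, and let $a_S$ be the restriction of $a$ to $S$. Following \cite{WY} we define the norm
\[
f(a):=\tfrac1p\,\E\|a_S\|_2 ,
\]
its dual norm $f^*$, and the coherence $\mu_f:=\max_kf^*(m_k)$. A column $x$ of $X_0$ satisfies $\E|\ip ax|=p\sqrt{2/\pi}\,f(a)$. Wu and Yu showed that the threshold for local optimality of the expected cost is $\mu_f=1-p$. By Lemma~\ref{le:f} below,
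\[
\mu_f^2\le(1-p)\mu_\infty^2+p\mu_2^2\le\mu_2^2 .
\]

\subsection{Required Number of Training Samples}
All our positive results come from one estimate, proved in Appendix~\ref{app:prob}. Its important feature is that the error vanishes on the coordinate axes.

\begin{Theorem}\label{th:shape}
Let $0<\eta\le1$, $0<\delta<1$ and
\begin{equation}\label{eq:N}
N\ge\frac{C}{\eta^2}\Big(K+\frac{\log(K/\delta)}{p}\Big).
\end{equation}
Except with probability at most $\delta$, we have $0<\max_kd_k\le2\min_kd_k$ and
\[
h(a)\ge f(a)-\eta f(a_{-k})\qquad\text{for all $a\in\R^K$ and all $k$.}
\]
\end{Theorem}

We can now state the main theorem. Its proof is in Appendix~\ref{app:main}.

\begin{Theorem}[Main theorem]\label{th:main}
Let $0<\eta\le1$ and $0<\delta<1$, and let $N$ satisfy \eqref{eq:N} with a sufficiently large absolute constant $C$. Except with probability at most $\delta$, the following hold simultaneously for all bases $\Phi_0\in\mathcal D$.
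\begin{itemize}
\item[a)] If $\mu_f\le1-p-\eta$, then $\Phi_0$ is locally identifiable.
\item[b)] If $\mu_\infty\le1-4p\|\Phi_0\|^2-\eta$, then $\Phi_0$ is globally identifiable.
\item[c)] If $\eta\le1-p$ and $\mu_2\,\chi\le c\,(1-p)$, then $\Phi_0$ is globally identifiable.
\end{itemize}
Conversely, a given basis with $\mu_f\ge1-p+\eta$ is a local minimum with probability at most $\delta$.
\end{Theorem}

Since $\mu_f\le\mu_2$, part a) covers every basis covered by \cite{GS}. If $\delta$ is fixed and $\eta$ is a fixed fraction of $1-p$, then \eqref{eq:N} is equivalent to \eqref{eq:rate}. This number of samples cannot be reduced for any basis.

\begin{Theorem}\label{th:lower}
If $N\le c\,\big(K/(1-p)^2+(\log K)/p\big)$, then any given basis fails to be locally identifiable with probability at least $1/64$.
\end{Theorem}

\noindent{\bf Example:} let the atoms be independent and uniformly distributed on the sphere. As $K\to\infty$ we have $\mu_2\to1$, so the hypothesis of \cite{GS} fails for every fixed $p$. However, $\mu_\infty\to0$ and $\|\Phi_0\|\to2$. By part b), for every fixed $p<1/16$ such a basis is globally identifiable from $O(K)$ samples with high probability.

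\subsection{Spurious Minima}
We now show that the additional hypotheses in b) and c) are needed. The proofs are in Appendix~\ref{app:counter}. We call $\Phi_0$ \emph{equicorrelated} if all inner products between distinct atoms equal the same number $\mu\in(0,1)$.

\begin{Theorem}\label{th:equi}
Let $\Phi_0$ be equicorrelated, with $pK\mu\ge C$ and $K\mu^{3/2}\ge C(1-p)$. Then some basis has smaller expected cost than $\Phi_0$. Consequently, the probability that $\Phi_0$ is a global minimum tends to zero as $N\to\infty$.
\end{Theorem}

Fix $p$ and $0<\varepsilon<1-p$, and take $\mu=\varepsilon/\sqrt K$ with $K$ large. Then $\mu_f\le\mu_2<\varepsilon$, and yet Theorem~\ref{th:equi} applies. So neither the condition of \cite{GS} nor that of \cite{WY} implies global optimality.

For an equicorrelated basis with $1/K\le\mu\le1/2$ we have $\mu_2\chi\asymp K\mu^{3/2}$ and $p\|\Phi_0\|^2\asymp pK\mu$. Theorem~\ref{th:equi} thus says that global identifiability fails as soon as b) and c) both fail by a large constant factor. In particular, $\chi$ cannot be replaced in c) by any function that is $o(\chi)$. For $p\le1/2$ and $N\to\infty$, the thresholds of this family are, up to absolute constants,
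\[
\mu\asymp(1+pK)^{-1/2}\quad\text{(local)},\qquad\qquad
\mu\asymp\min\{1,\ K^{-2/3}+(pK)^{-1}\}\quad\text{(global)}.
\]

Even where $\Phi_0$ is the global minimum, it need not be the only local one.

\begin{Theorem}\label{th:weigh}
For every $0<p<1$ there is a $K_0$ such that the following holds for $K\ge K_0$ and orthonormal $\Phi_0$. The expected cost has a strict local minimum at an orthonormal basis $\Phi_1\not\sim\Phi_0$. Any given neighbourhood of $\Phi_1$ contains a local minimum of $\Cost(\cdot|Y)$, with probability tending to one as $N\to\infty$. For $p$ close to one, we can take $K_0=7$.
\end{Theorem}

The growth of the expected cost at $\Phi_1$ is only quadratic in some directions, so this is consistent with the uniqueness of sharp minima \cite{WWY}.

\section{Discussion}

For bases and Bernoulli-Gaussian coefficients we have determined the order of the number of samples needed for identification, at every sparsity level. We have also shown that $\ell_1$-minimisation identifies the basis globally under conditions that are sharp up to constants, and that it has spurious local minima even in the orthonormal case. Theorem~\ref{th:shape} and Lemma~\ref{le:f} show in addition that $X_0$ is sufficiently scattered under \eqref{eq:rate}, so the volume criterion of \cite{HH} succeeds with this number of samples too.

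Several questions remain. Our global conditions are sharp on equicorrelated bases, but they do not characterise global identifiability for each individual basis. We have not optimised the constants, and we do not claim that the dependence of \eqref{eq:N} on $\eta$ is optimal. We do not know whether descent from a random starting point avoids the minima of Theorem~\ref{th:weigh}. Finally, our proofs use that the coefficients in a competing basis depend linearly on the signal. This fails for overcomplete dictionaries, which, like noise, are not treated here.

\appendices

\section{The Norm $f$}

The norm $f$ is nondecreasing in the modulus of each coordinate, and $f(e_k)=1$.

\begin{lemma}\label{le:f}
For all $a,b\in\R^K$ and all $k$:
\begin{itemize}
\item[(i)] $\|a\|_2\le f(a)\le\|a\|_2/\sqrt p$;
\item[(ii)] $f^*(b)^2\le(1-p)\|b\|_\infty^2+p\|b\|_2^2$;
\item[(iii)] $f(a)\ge|a_k|+(1-p)f(a_{-k})$;
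\item[(iv)] if $|a_k|=\|a\|_\infty$, then $f(a)\ge\|a\|_2+\frac{1-p}3f(a_{-k})$.
\end{itemize}
\end{lemma}

\begin{Proof}
The upper bound in (i) is Jensen's inequality. For $b\ne0$ we have $\|a_S\|_2\ge\sum_{j\in S}|a_jb_j|/\|b_S\|_2$, with $0/0=0$. Applying Jensen's inequality conditionally on $j\in S$ gives
\begin{equation}\label{eq:jensen}
f(a)\ge\sum_j\frac{|a_jb_j|}{\sqrt{(1-p)b_j^2+p\|b\|_2^2}} .
\end{equation}
This proves (ii) and, with $b=a$, the lower bound in (i). Put $z=a_{-k}$ and $t=|a_k|$. Conditioning on whether $k\in S$, we get
\begin{equation}\label{eq:split}
f(a)=(1-p)f(z)+\E\sqrt{t^2+\|z_S\|_2^2},
\end{equation}
which implies (iii).

For (iv), let $\|a\|_2=1$. From \eqref{eq:jensen} with $b=a$ and $(1-y)^{-1/2}\ge1+y/2$,
\[
2(f(a)-1)\ge(1-p)\sum_ja_j^2(1-a_j^2)\ge(1-p)(1-t^2).
\]
The function $y\mapsto\sqrt{t^2+y}$ lies above its chord on $[0,1-t^2]$. Hence the expectation in \eqref{eq:split} is at least $t+p(1-t)\ge1-(1-p)(1-t^2)$, and $f(a)-1\ge(1-p)(f(z)-(1-t^2))$. Adding the two inequalities gives (iv).
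\end{Proof}

\section{Proofs of the Deterministic Results}\label{app:det}

\subsection{Proof of Lemma~\ref{le:local}}
The bases near $\Phi_0$ are obtained by normalising the columns of $\Phi_0D(I+Z)^{-1}$, where $Z$ is small and has zero diagonal. The $k$-th column has norm $d_k-\sum_jM_{kj}d_jZ_{jk}+O(\|Z\|^2)$. The cost is the sum over $k$ of this norm times $h(e_k+z^k)$. As $h$ is piecewise linear, the cost equals
\[
\tr D+\sum_kd_k\big(h'(e_k;z^k)-\ip{m_k}{z^k}\big)+O(\|Z\|^2).
\]
Both claims follow by homogeneity and compactness. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th:convex}}
On the coordinate axes we have $h(a)=\|\Phi_0a\|_2$, so $h(a)\ge\|\Phi_0a\|_2$ everywhere. Hence $Y$ has rank $K$, and only bases have finite cost. For a basis $\Phi\in\mathcal D$, \eqref{eq:cost} gives
\[
\sum_kh(a^k)\ge\sum_k\ip{\Phi e_k}{\Phi_0a^k}=\tr(\Phi_0^\top\Phi A)=\tr(GD)=\tr D .
\]
Equality forces $\sigma(a^k)=0$ for all $k$. \hfill$\Box$

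\subsection{Proof of Theorem~\ref{th:nonconvex}}
Again $Y$ has rank $K$, so it suffices to prove the stated inequality. After a rescaling and a rotation we may assume that $1\le d_k\le2$ and $\Phi_0=H:=G^{1/2}$. Put $L:=H-I$, $\Lambda:=\|H\|\ge1$ and $\mu:=\mu_2$, and take $c_0\le1/4$. Then $\|L\|\le\Lambda$. For $\lambda\ge0$, both $|\sqrt\lambda-1|$ and $|\lambda-\sqrt\lambda|$ are at most $|\lambda-1|$. Hence
\begin{equation}\label{eq:cols}
\text{all columns of $L$, $LH$ and $M$ have norm at most $\mu\le1/4$.}
\end{equation}

\noindent{\bf Step 1: an identity.}
Let $F$ have columns $\|a^k\|_2^{1/2}\Phi e_k$, and let $\tilde A$ have rows $\tilde a^k=\|a^k\|_2^{-1/2}a^k$. Then $F\tilde A=HD$ and $\|Fe_k\|_2=\|\tilde a^k\|_2$. Write $\tilde A=J+Z$, where $J$ retains one entry of largest modulus in each row. In row $k$, call this entry $c_k$ and its column $j(k)$. The matrix $\Gamma:=J^\top J$ is diagonal, with entries $\gamma_j=\sum_{k:j(k)=j}c_k^2$. Define
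\[
\Sigma:=\sum_k\sigma(a^k)=\sum_k\|\tilde a^k\|_2\|z^k\|_2,\qquad
\zeta_j:=\sum_{k:j(k)=j}|c_k|\,\|z^k\|_2,
\]
so that $\sum_j\zeta_j\le\Sigma$, and
\[
V:=FZ=HD-FJ,\qquad W:=F-\tilde A^\top-LJ^\top,\qquad T:=\Sigma+\|W\|_F^2 .
\]
We have $F-W=HJ^\top+Z^\top$. Since $H$ has unit columns and $J$, $Z$ have disjoint supports,
\[
\|F-W\|_F^2=\|\tilde A\|_F^2+2\tr(LJ^\top Z).
\]
Moreover,
\[
\ip{F}{F-W}_F=\tr(F\tilde A)+\tr(LFJ)=\tr(GD)-\tr(LV).
\]
Expanding $\|W\|_F^2=\|F-(F-W)\|_F^2$ now gives
\[
\sum_k\|a^k\|_2=\tfrac12\|F\|_F^2+\tfrac12\|\tilde A\|_F^2
=\tr D+\tfrac12\|W\|_F^2-\tr(LV)-\tr(LJ^\top Z).
\]
By \eqref{eq:cols}, $|\tr(LJ^\top Z)|\le\mu\Sigma$. With the hypothesis on $h$ we obtain
\begin{equation}\label{eq:gap}
\Cost(\Phi|Y)-\tr D\ge\tfrac12\|W\|_F^2+(\kappa-\mu)\Sigma-|\tr(LV)| .
\end{equation}
We will show that
\begin{equation}\label{eq:goal}
|\tr(LV)|\le\tfrac14\|W\|_F^2+C\mu\chi T .
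\end{equation}
For $c_0$ small enough, \eqref{eq:gap} and \eqref{eq:goal} prove the theorem.

\noindent{\bf Step 2: irregular indices.}
Call $j$ \emph{regular} if $1/2\le\gamma_j\le4$, and let $R$ be the coordinate projector onto the regular indices. From $V=FZ$ we get $\sum_j|V_{jj}|\le\Sigma$. On the other hand, $V=H(D-\Gamma)-Z^\top J-WJ$, where $Z^\top J$ has zero diagonal and $H_{jj}\ge3/4$. Therefore
\[
\tfrac34|d_j-\gamma_j|\le|V_{jj}|+\sqrt{\gamma_j}\,\|w^j\|_2\le|V_{jj}|+\tfrac18\gamma_j+2\|w^j\|_2^2 .
\]
For irregular $j$ we have $\frac34|d_j-\gamma_j|-\frac18\gamma_j\ge(1+\gamma_j)/5$. Summing,
\begin{equation}\label{eq:irr}
\sum_{j\text{ irregular}}(1+\gamma_j)\le10\,T .
\end{equation}
From $V=HD-FJ$ and $\|Fe_k\|_2\le|c_k|+\|z^k\|_2$ we get $\|Ve_j\|_2\le2+\gamma_j+\zeta_j$. Hence
\begin{equation}\label{eq:part1}
|\tr(LV(I-R))|\le C\mu T .
\end{equation}

\noindent{\bf Step 3: a consequence of invertibility.}
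Let $E:=H^{-1}V=D\tilde A^{-1}Z$. Then $(J+Z)D^{-1}E=Z$, and multiplying by $J^\top$ gives
\[
\Gamma D^{-1}E=J^\top Z\,(I-D^{-1}E).
\]
Row $j$ of $J^\top Z$ has norm at most $\zeta_j$. So, for any square matrix $B$ and regular $j$, row $j$ of $EB$ has norm at most $4\zeta_j(\|B\|+\|EB\|)$. The remaining rows have norm at most $\|EB\|$, and by \eqref{eq:irr} there are at most $10T$ of them. With \eqref{eq:cols} this yields
\begin{equation}\label{eq:rows}
|\tr(LHEB)|+|\tr(MEB)|\le C\mu T\,(\|B\|+\|EB\|).
\end{equation}

\noindent{\bf Step 4: large singular values.}
Put $Q:=W^\top+J(I-R)L$. By \eqref{eq:cols} and \eqref{eq:irr}, $\|Q\|_F^2\le2\|W\|_F^2+20\mu^2T$. For a unit vector $v$,
\[
\|F^\top v\|_2^2\le\|F^\top v-\tilde Av\|_2^2+2v^\top F\tilde Av\le\|Qv+JRLv\|_2^2+4\Lambda .
\]
As $\|JR\|\le2$, we get $\|F^\top v\|_2\le4\Lambda+\|Qv\|_2$, and hence
\[
\|(VR)^\top v\|_2\le\|DHv\|_2+2\|F^\top v\|_2\le10\Lambda+2\|Qv\|_2 .
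\]
Let $s_i$ be the singular values of $VR$ that exceed $128\Lambda$. Let $v_i$ be the corresponding left singular vectors, and $P$ the orthogonal projector onto the span of the right ones. Then $s_i\le4\|Qv_i\|_2$, so $\Lambda s_i\le s_i^2/128\le\|Qv_i\|_2^2/8$. Consequently
\begin{equation}\label{eq:part2}
|\tr(LVRP)|\le\Lambda\sum_is_i\le\tfrac18\|Q\|_F^2\le\tfrac14\|W\|_F^2+C\mu^2T .
\end{equation}

\noindent{\bf Step 5: the remainder.}
Let $B:=R(I-P)$, so that $\|B\|\le1$ and $\|VB\|\le128\Lambda$. Since $LVB=LHEB$ and $\|EB\|\le128\Lambda\|H^{-1}\|$, inequality \eqref{eq:rows} gives
\begin{equation}\label{eq:part3}
|\tr(LVB)|\le C\mu\Lambda\|H^{-1}\|\,T .
\end{equation}
For a second bound, suppose that $n$ singular values of $EB$ exceed $256\Lambda$. Let $\Pi$ and $P'$ be the orthogonal projectors onto the corresponding left and right singular spaces. Then $\Pi=EBB'$ for some $B'$ with $\|B'\|\le1/(256\Lambda)$. Thus $\|H\Pi\|=\|VBB'\|\le1/2$, and
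\[
\tr(M\Pi)=\|H\Pi\|_F^2-n\le-3n/4 .
\]
Applying \eqref{eq:rows} to $BB'$ shows that $n\le C\mu T$. Hence $|\tr(LVBP')|\le128\Lambda^2n\le C\mu\Lambda^2T$. Applying \eqref{eq:rows} to $B(I-P')$ gives $|\tr(LVB(I-P'))|\le C\mu\Lambda T$. Together with \eqref{eq:part3}, this shows that $|\tr(LVB)|\le C\mu\chi T$. Adding \eqref{eq:part1} and \eqref{eq:part2} proves \eqref{eq:goal}. \hfill$\Box$

\section{Probability Estimates}\label{app:prob}

In this appendix $x_n$ is the $n$-th column of $X_0$, and
\[
\bar d:=Np\sqrt{2/\pi},\qquad s:=\log(9K/\delta),\qquad \theta:=\sqrt{K/N}+\sqrt{s/(Np)} .
\]
Under \eqref{eq:N} we can make $\theta/\eta$ as small as we wish by enlarging $C$. In particular we may assume $Np\ge3s$.

\subsection{Concentration Inequalities}
Besides symmetrisation and standard Gaussian and binomial tail bounds, we use the following three results.
\begin{itemize}
\item \emph{Bernstein's inequality} \cite[Thm.~2.10]{BLM}. If $\xi_1,\dots,\xi_N$ are independent and $\E|\xi_n|^l\le v\,l!/2$ for all integers $l\ge2$, then $|\sum_n(\xi_n-\E\xi_n)|\le\sqrt{2Nvt}+t$ except with probability $2e^{-t}$.
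\item \emph{Contraction principle} \cite[Thm.~4.12]{LT}. If the $\rho_n$ are $\ell$-Lipschitz with $\rho_n(0)=0$, the $\varepsilon_n$ are independent random signs, and $u$ ranges over a bounded set, then $\E\sup_u|\sum_n\varepsilon_n\rho_n(u_n)|\le2\ell\,\E\sup_u|\sum_n\varepsilon_nu_n|$.
\item \emph{Bousquet's inequality} \cite{Bo}. Let $\Xi=\sup_\phi\sum_n\phi(x_n)$, where $\phi$ ranges over a countable class of centred functions with $|\phi|\le b$ and variance at most $v$. Then $\Xi\le\E\Xi+\sqrt{2t(Nv+2b\,\E\Xi)}+bt/3$ except with probability $e^{-t}$.
\end{itemize}
If $\|z\|_2\le1$ and $l\ge2$, then $\E\|z_S\|_2^l\le p$, so $\E|\ip zx|^l\le p\,l!/2$. By Bernstein's inequality, any fixed function $\xi$ with $|\xi(x)|\le|\ip zx|$ satisfies
\begin{equation}\label{eq:bern}
\Big|\sum_n\xi(x_n)-N\E\xi\Big|\le C\theta\bar d\qquad\text{except with probability }2e^{-s}.
\end{equation}

The contraction principle was applied to dictionary learning in \cite{Ad}, on the $\ell_1$-ball. We need it on the unit ball of $f$, together with a variance term.

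\begin{lemma}\label{le:unif}
Let $\rho(u,x)\ge0$ be $2$-Lipschitz in $u$, with $\rho(0,x)=0$, and put $\rho_z(x):=\rho(\ip zx,x)$. Let $\mathcal Z$ be a set on which $f(z)\le r$ and $\E\rho_z^2\le v$. Then for $t>0$, except with probability $e^{-t}$,
\[
\sum_n\rho_z(x_n)\ge N\E\rho_z-C\big(r\theta\bar d+\sqrt{Nvt}\big)\qquad\text{for all }z\in\mathcal Z .
\]
\end{lemma}

\begin{Proof}
By continuity we may take $\mathcal Z$ countable. Replace $\rho$ by $\min\{\rho,b\}$ with $b=\sqrt{Nv/t}$. This does not increase the sum, and it lowers $N\E\rho_z$ by at most $Nv/b=\sqrt{Nvt}$. For the truncated functions let $\Xi:=\sup_z\sum_n(\E\rho_z-\rho_z(x_n))$. Bousquet's inequality gives $\Xi\le2\E\Xi+C\sqrt{Nvt}$ with the required probability.

By symmetrisation and contraction, $\E\Xi\le8r\,\E f^*(y)$, where $y=\sum_n\varepsilon_nx_n$. Let $n_j$ be the number of nonzero entries in row $j$ of $X_0$. Given the support of $X_0$, the coordinates of $y$ are centred Gaussians with variances $n_j$. We have $\E\max_jn_j\le\log(K\E e^{n_1})\le3Np$. Lemma~\ref{le:f}(ii) now gives
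\[
\E f^*(y)\le\E\|y\|_\infty+\sqrt p\,\E\|y\|_2\le\sqrt{6Np\log(2K)}+p\sqrt{KN}\le C\theta\bar d .
\]
\end{Proof}

\subsection{Proof of Theorem~\ref{th:shape}}
For an index $k$ and a vector $z$ with $z_k=0$, write $g$ for the $k$-th entry of a column $x$, and $u=\ip zx$. These two variables are independent, and
\begin{equation}\label{eq:dec}
|g+u|=|g|+\sign(g)u+\rho^0+\rho^1,\qquad \rho^0:=|u|\,\one_{g=0}.
\end{equation}
The remainder $\rho^1$ is nonnegative and $2$-Lipschitz in $u$, and $\rho^1\le2|u|\,\one_{0<|g|<|u|}$. Hence, if $f(z)\le r$,
\begin{equation}\label{eq:var}
\E(\rho^1)^2\le4\,\E|u|^3\le Cpr^3 .
\end{equation}
Let $v_k:=\sum_n\sign(x_{kn})(x_n)_{-k}$. We claim that the following hold for all $k$, except with total probability $9Ke^{-s}=\delta$.
\begin{itemize}
\item[1)] $|d_k-\bar d|\le C\theta\bar d$. This is \eqref{eq:bern}, and it costs probability $2Ke^{-s}$.
\item[2)] $f^*(v_k)\le C\theta\bar d$. Indeed, all $n_j$ are at most $2Np$ except with probability $Ke^{-Np/3}$. Given the support of $X_0$ and its $k$-th row, $v_k$ has independent centred Gaussian coordinates with variances at most $n_j$. So $\|v_k\|_\infty\le C\sqrt{Nps}$ and $\|v_k\|_2\le C\sqrt{Np(K+s)}$, except with probability $2e^{-s}$, and Lemma~\ref{le:f}(ii) applies. The total cost is $3Ke^{-s}$.
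\item[3)] $\|X_0^\top a\|_1\ge(1-C\theta)\bar d\,f(a)$ for all $a$, and $\sum_n\rho^0_z(x_n)\ge N\E\rho^0_z-C\theta\bar d\,f(z)$ for all $z$ with $z_k=0$. Both follow from Lemma~\ref{le:unif} with $r=1$, $v=p$, $t=s$, and homogeneity. The cost is $(K+1)e^{-s}$.
\item[4)] $\sum_n\rho^1_z(x_n)\ge N\E\rho^1_z-C\theta\bar d\,f(z)$ whenever $z_k=0$ and $f(z)\le1$. For each integer $i\ge0$, apply Lemma~\ref{le:unif} to the vectors with $r/2<f(z)\le r$, where $r=2^{-i}$ and $t=s+i$. By \eqref{eq:var} and $r(s+i)\le s+1$, we have $\sqrt{Nvt}\le Cr\theta\bar d$. The cost is $K\sum_ie^{-s-i}\le2Ke^{-s}$.
\end{itemize}
On this event, for all $z$ with $z_k=0$,
\begin{equation}\label{eq:star}
\|X_0^\top(e_k+z)\|_1-d_k\ge\bar d\,\big(f(e_k+z)-1-C\theta f(z)\big).
\end{equation}
For $f(z)\le1$, this follows by summing \eqref{eq:dec} over the columns and using 2), 3), 4) and $\E\,\sign(g)u=0$. For $f(z)\ge1$, it follows from 1), 3) and $f(e_k+z)\le2f(z)$.

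Finally, $h(e_k+z)=d_k^{-1}\|X_0^\top(e_k+z')\|_1$ with $z'=d_kD^{-1}z$. By 1) we have $f(z'-z)\le C\theta f(z)$ and $|\bar d/d_k-1|\le C\theta$. Since $0\le f(e_k+z)-1\le f(z)$, inequality \eqref{eq:star} applied to $z'$ gives
\[
h(e_k+z)\ge f(e_k+z)-C\theta f(z).
\]
Homogeneity and continuity extend this to all $a$, and $C\theta\le\eta$. The claim on the $d_k$ follows from 1). \hfill$\Box$

\section{Proofs of the Main Theorem and the Lower Bound}\label{app:main}

\subsection{Proof of Theorem~\ref{th:main}}
We work on the event of Theorem~\ref{th:shape}, with $\eta/16$ in place of $\eta$. By Lemma~\ref{le:f}(iii),
\begin{equation}\label{eq:corner}
h(a)\ge|a_k|+(1-p-\eta/16)f(a_{-k})\qquad\text{for all $a$ and $k$.}
\end{equation}

a) For $z\ne0$ with $z_k=0$, \eqref{eq:corner} gives $h'(e_k;z)>\mu_ff(z)\ge\ip{m_k}z$. Apply Lemma~\ref{le:local}.

b) The hypothesis implies $p\le1/4$. Given $a\ne0$, put $b:=\Phi_0^\top\Phi_0a/\|\Phi_0a\|_2$. Then $\ip ba=\|\Phi_0a\|_2$, $\|b\|_\infty\le1$ and $\|b\|_2\le\|\Phi_0\|$. Let $k$ index an entry of $b$ of largest modulus, and let $\beta:=\|b_{-k}\|_\infty$. For $j\ne k$, the Gram matrix of $\varphi_j,\varphi_k$ has norm at most $1+\mu_\infty$, so $b_j^2+b_k^2\le1+\mu_\infty$. Hence $\beta^2\le(1+\mu_\infty)/2$. Also $\|b_{-k}\|_2^2\le\|\Phi_0\|^2-\beta^2$. By Lemma~\ref{le:f}(ii),
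\[
f^*(b_{-k})^2\le(1-2p)\beta^2+p\|\Phi_0\|^2
\le1-2p-\frac{1-\mu_\infty}4+p\|\Phi_0\|^2\le1-2p-\frac\eta4 .
\]
Thus $f^*(b_{-k})\le1-p-\eta/8$, and by \eqref{eq:corner},
\[
\|\Phi_0a\|_2\le|a_k|+(1-p-\eta/8)f(a_{-k})\le h(a)-\frac\eta{16}\,\sigma(a).
\]
Apply Theorem~\ref{th:convex}.

c) By Lemma~\ref{le:f}(iv) and $\eta\le1-p$, we have $h(a)\ge\|a\|_2+\frac{1-p}4\sigma(a)$. Apply Theorem~\ref{th:nonconvex}.

For the converse, choose $k$ and $z$ with $z_k=0$, $f(z)=1$, $\ip{m_k}z=\mu_f$ and $M_{jk}z_j\ge0$ for all $j$. Put $z':=Dz/\bar d$. In the notation of \eqref{eq:dec}, $\bar d\,h'(e_k;z')$ is the sum over the columns of $\sign(g)u+\rho^0$, and this sum has mean $(1-p)\bar d$. Apply \eqref{eq:bern} to it and to the $d_j$. Except with probability $\delta$,
\[
h'(e_k;z')\le1-p+C\theta<(1-C\theta)(1-p+\eta)\le\ip{m_k}{z'} .
\]
By Lemma~\ref{le:local}, $\Phi_0$ is not a local minimum. \hfill$\Box$

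\subsection{Proof of Theorem~\ref{th:lower}}
Recall that a zero row in $X_0$ rules out identifiability. Otherwise, by \eqref{eq:nec}, a local minimum requires $X_0$ to have rank $K$. We may therefore assume $N\ge K$.

If $p\le1/2$, the hypothesis then gives $N\le(\log K)/(2p)$ for small $c$. Each row vanishes with probability $(1-p)^N\ge e^{-2pN}\ge1/K$, so some row vanishes with probability at least $1-1/e$.

If $p>1/2$, the hypothesis gives $N\le2cK/(1-p)^2$. Let $v:=v_1$ be as in Appendix~\ref{app:prob}, and let $\bar X$ consist of the columns of $X_0$ whose first entry is zero. By Lemma~\ref{le:local} with $z=-Dv$, a local minimum requires
\begin{equation}\label{eq:test}
\|\bar X^\top v\|_1\ge\|v\|_2^2-\ip{Dm_1}v .
\end{equation}
Given the first row of $X_0$, $v$ and $\bar X$ are independent. So $\E(\|\bar X^\top v\|_1/\|v\|_2)\le N(1-p)$, with $0/0=0$. By Markov's inequality, $\|\bar X^\top v\|_1\le32N(1-p)\|v\|_2$ except with probability $1/32$.

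Each of the last $K-1$ coordinates of $v$ is conditionally Gaussian, with a $\mathrm{Bin}(N,p^2)$ variance. Hence $\E\|v\|_2^2=(K-1)Np^2\ge KN/8$ and, as $Np^2\ge1/2$, $\E\|v\|_2^4\le9(\E\|v\|_2^2)^2$. By the Paley--Zygmund inequality, $\|v\|_2\ge\sqrt{KN}/6$ with probability at least $1/16$.

For small $c$ it follows that $\|\bar X^\top v\|_1<\|v\|_2^2$ with probability at least $1/32$. Changing the sign of the first row of $X_0$ preserves this event, the matrix $D$ and the distribution of $X_0$, and it replaces $v$ by $-v$. So with probability at least $1/64$ we also have $\ip{Dm_1}v\le0$, and \eqref{eq:test} fails. \hfill$\Box$

\section{Construction of Spurious Minima}\label{app:counter}

We measure expected costs in units of $\bar d$, so that $\Phi_0$ has expected cost $K$. Suppose that $\Phi_0x=\sum_k\ip{a^k}x\psi_k$ for all $x$. Then the basis obtained by normalising the $\psi_k$ has expected cost $\sum_k\|\psi_k\|_2f(a^k)$.

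\subsection{Proof of Theorem~\ref{th:equi}}
Let $r:=\lceil1/\mu\rceil$, $t:=r^{-1/2}$, $I_1:=\{2,\dots,r+1\}$ and $I_2:=\{r+2,\dots,K\}$. For large $C$ we have $|I_2|\ge K/2$. Put
\[
\psi:=\varphi_1+t\sum_{k\in I_1}\varphi_k .
\]
Then $\|\psi\|_2^2=2(1-\mu)+\mu(1+\sqrt r)^2\in[1,9]$. For $j\in I_2$ we have $\beta:=\ip\psi{\varphi_j}=\mu(1+\sqrt r)\in[\sqrt\mu,3\sqrt\mu]$. Let $\zeta:=\beta/\|\psi\|_2^2$ and $\psi_j:=\varphi_j-\zeta\psi$, so that
\[
\|\psi_j\|_2=\big(1-\beta^2/\|\psi\|_2^2\big)^{1/2}\le1-\mu/18 .
\]
Every signal can be written as
\[
\Phi_0x=\Big(x_1+\zeta\sum_{j\in I_2}x_j\Big)\psi+\sum_{k\in I_1}(x_k-tx_1)\varphi_k+\sum_{j\in I_2}x_j\psi_j .
\]
By Lemma~\ref{le:f}(i), the first term contributes at most $3+3\sqrt{\mu K/p}$ to the expected cost. By \eqref{eq:split}, $f(e_k-te_1)\le1+(1-p)t+t^2/2$. So the second term contributes at most $r+2(1-p)/\sqrt\mu+1/2$. The third contributes at most $|I_2|-K\mu/36$. The total is at most
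\[
K+3+3\sqrt{\frac{\mu K}p}+\frac{2(1-p)}{\sqrt\mu}-\frac{K\mu}{36},
\]
which is less than $K$ when $C$ is large. The last claim follows from the law of large numbers. \hfill$\Box$

\subsection{Proof of Theorem~\ref{th:weigh}}
We may assume $\Phi_0=I$. For an orthogonal matrix $U$, let $\mathcal S_U$ be the space of matrices that vanish wherever $U$ does. Let $\mathcal T_U$ be the compression to $\mathcal S_U$ of the self-adjoint isometry $\Delta\mapsto U\Delta^\top U$. Its spectrum lies in $[-1,1]$, and
\[
\ip{\Delta}{\mathcal T_U\Delta}_F=\tr\big((\Delta U^\top)^2\big)\qquad(\Delta\in\mathcal S_U).
\]
Thus $-1$ is an eigenvalue only if $\Delta U^\top$ is antisymmetric for some nonzero $\Delta\in\mathcal S_U$.

\noindent{\bf Step 1: a rigid matrix.}
Let $U_1$ be the classical $7\times7$ circulant weighing matrix with first row $\frac12(-1,1,1,0,1,0,0)$, indexed modulo $7$. It is orthogonal. The supports of two distinct rows share exactly two positions, and the same holds for columns.

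Suppose that $\Delta_{ki}=(U_1)_{ki}\,y_{k,i}$ and that $\Delta U_1^\top$ is antisymmetric. Then $U_1^\top\Delta$ is antisymmetric too. If the rows $k,j$ share the columns $i,l$, these two conditions read
\[
y_{k,i}+y_{j,i}=y_{k,l}+y_{j,l},\qquad y_{k,i}+y_{k,l}=y_{j,i}+y_{j,l}.
\]
Hence $y_{k,i}=y_{j,l}$ and $y_{k,l}=y_{j,i}$. For $q\in\{1,2,4\}$, the rows $k$ and $k+q$ share the columns $k+q$ and $k+2q$. So $y_{k,k+q}=y_{k+q,k+2q}$ and $y_{k,k+2q}=y_{k+q,k+q}$. The first relation makes $y$ constant on each of the three cyclic off-diagonals, and the second equates these constants with the diagonal entries. Thus $\Delta$ is a multiple of $U_1$, and antisymmetry forces $\Delta=0$.

The spectrum of $\mathcal T_{U_1}$ therefore lies in $[-\lambda,1]$ for some $0\le\lambda<1$. Since $\mathcal T_{U\otimes U'}=\mathcal T_U\otimes\mathcal T_{U'}$, the same is true for every tensor power $U:=U_1^{\otimes n}$. Each row $u^k$ of $U$ has $w=4^n$ nonzero entries, all of the same modulus.

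\noindent{\bf Step 2: perturbations within the support.}
Let $K=7^n$. The bases near $U^\top$ are parametrised by small matrices $\Delta$ with rows $\Delta^k\perp u^k$, and their expected cost is
\[
\mathcal L(\Delta)=\sum_kf(u^k+\Delta^k)\,\|(U+\Delta)^{-1}e_k\|_2 .
\]
The matrix $Z:=\Delta U^\top$ has zero diagonal, so
\begin{equation}\label{eq:inv}
\|(U+\Delta)^{-1}e_k\|_2=\|(I+Z)^{-1}e_k\|_2=1+(Z^2)_{kk}+\tfrac12\|Ze_k\|_2^2+O(\|\Delta\|_F^3).
\end{equation}
Let $\Delta\in\mathcal S_U$, and let $\nu\sim\mathrm{Bin}(w,p)$ be the number of indices of $S$ in the support of $u^k$. Expand $\|(u^k+\Delta^k)_S\|_2$ to second order and average over $S$ for a fixed $\nu\ge1$. The linear term vanishes, and the quadratic term equals $\frac12\frac{\nu-1}{w-1}\sqrt{w/\nu}\,\|\Delta^k\|_2^2$. With $f_0:=f(u^k)$ this gives
\[
f(u^k+\Delta^k)=f_0\Big(1+\frac\vartheta2\|\Delta^k\|_2^2\Big)+O(\|\Delta\|_F^3),\qquad
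\vartheta:=\frac{\E\big[\frac{\nu-1}{w-1}\sqrt{w/\nu}\;\one_{\nu\ge1}\big]}{\E\sqrt{\nu/w}} .
\]
Combining this with \eqref{eq:inv} and Step 1,
\[
\mathcal L(\Delta)-\mathcal L(0)\ge f_0\Big(\frac{1+\vartheta}2-\lambda\Big)\|\Delta\|_F^2+O(\|\Delta\|_F^3).
\]
By bounded convergence, $\vartheta\to1$ as $n\to\infty$ for fixed $p$, and also as $p\to1$ for $n=1$. We fix $n$ such that $(1+\vartheta)/2>\lambda$.

\noindent{\bf Step 3: general perturbations.}
Write $\Delta=\Delta_0+\Delta_1$, where $\Delta_0\in\mathcal S_U$ and $\Delta_1$ vanishes on the support of $U$. The rows of $\Delta_0$ are still orthogonal to those of $U$. Conditioning on whether $S$ misses the support of $u^k$ gives
\[
f(u^k+\Delta^k)\ge f(u^k+\Delta_0^k)+(1-p)^w\|\Delta_1^k\|_2 .
\]
The function in \eqref{eq:inv} is smooth and has zero gradient at the origin. Replacing $\Delta$ by $\Delta_0$ therefore changes it by $O(\|\Delta\|_F\|\Delta_1\|_F)$. For small $\Delta$ we obtain
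\[
\mathcal L(\Delta)\ge\mathcal L(\Delta_0)+\tfrac12(1-p)^w\|\Delta_1\|_F .
\]
By Step 2, $\Phi_1:=U^\top$ is a strict local minimum. For $K>7^n$ the same argument applies to $U\oplus I$, because the additional rows of $\Delta_0$ vanish.

Finally, the cost divided by $\bar d$ converges almost surely to the expected cost, uniformly on a small closed ball around $\Phi_1$. For large $N$, its minimum over this ball is therefore attained in the interior. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{Ad} R.~Adamczak, ``A note on the sample complexity of the Er-SpUD algorithm by Spielman, Wang and Wright for exact recovery of sparsely used dictionaries,'' arXiv:1601.02049, 2016.
\bibitem{BMP} F.~Bach, J.~Mairal and J.~Ponce, ``Convex sparse matrix factorizations,'' arXiv:0812.1869, 2008.
\bibitem{BN} J.~B{\l}asiok and J.~Nelson, ``An improved analysis of the ER-SpUD dictionary learning algorithm,'' arXiv:1602.05719, 2016.
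\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{Bo} O.~Bousquet, ``A Bennett concentration inequality and its application to suprema of empirical processes,'' \emph{C. R. Math. Acad. Sci. Paris}, vol.~334, pp.~495--500, 2002.
\bibitem{GWW} Q.~Geng, H.~Wang and J.~Wright, ``On the local correctness of $\ell^1$-minimization for dictionary learning,'' arXiv:1101.5672, 2011.
\bibitem{GJB} R.~Gribonval, R.~Jenatton and F.~Bach, ``Sparse and spurious: dictionary learning with noise and outliers,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~11, 2015.
\bibitem{GS} R.~Gribonval and K.~Schnass, ``Dictionary identification -- sparse matrix-factorisation via $\ell_1$-minimisation,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~7, 2010; arXiv:0904.4774.
\bibitem{HH} J.~Hu and K.~Huang, ``Global identifiability of $\ell_1$-based dictionary learning via matrix volume optimization,'' in \emph{Advances in Neural Information Processing Systems 36}, 2023.
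\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{SWW} D.~Spielman, H.~Wang and J.~Wright, ``Exact recovery of sparsely-used dictionaries,'' in \emph{Proc. COLT}, 2012.
\bibitem{SQW} J.~Sun, Q.~Qu and J.~Wright, ``Complete dictionary recovery over the sphere I: overview and the geometric picture,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~2, 2017.
\bibitem{WWY} Y.~Wang, S.~Wu and B.~Yu, ``Unique sharp local minimum in $\ell_1$-minimization complete dictionary learning,'' \emph{J. Mach. Learn. Res.}, vol.~21, no.~63, pp.~1--52, 2020.
\bibitem{WY} S.~Wu and B.~Yu, ``Local identifiability of $\ell_1$-minimization dictionary learning: a sufficient and almost necessary condition,'' \emph{J. Mach. Learn. Res.}, vol.~18, pp.~1--56, 2018.
\bibitem{ZP} M.~Zibulevsky and B.~Pearlmutter, ``Blind source separation by sparse decomposition in a signal dictionary,'' \emph{Neural Computation}, vol.~13, no.~4, 2001.
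\end{thebibliography}

\end{document}
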